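\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sP}{\mathbf{P}}
\newcommand{\sE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title{\Large\bf The exact range of the $L\log L$ criterion\\ for superprocesses with non-local branching mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fundamental martingale of a supercritical superprocess with a general non-local branching mechanism. Assuming only a bounded positive eigenfunction and an ergodic spine, we give a necessary and sufficient condition for its limit to be non-degenerate. We then determine exactly when this condition reduces to the classical $L\log L$ condition for all mechanisms with a given linear part. In the symmetric case this happens if and only if the mean semigroup has a spectral gap. In particular, the criterion of Chen, Ren and Song for multitype superdiffusions holds on every domain of finite measure, without intrinsic ultracontractivity. Without symmetry, the classical criterion can fail even under intrinsic ultracontractivity.
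\end{abstract}

\section{Introduction}

\subsection{Previous results}

Consider a Galton--Watson process $Z_n$ whose offspring variable $L$ has mean $m\in(1,\infty)$. The theorem of Kesten and Stigum \cite{KS} says that the martingale $Z_n/m^n$ has a non-degenerate limit exactly when $L\log^+L$ is integrable. Asmussen and Hering \cite{AH} extended it to general type spaces, assuming uniform convergence of the normalized mean semigroup. Lyons, Pemantle and Peres \cite{LPP} found a proof by a change of measure. Biggins and Kyprianou \cite{BK} developed that proof into criteria expressed through a distinguished line of descent, the spine.

For superprocesses the spine goes back to Evans \cite{E} and Engl\"ander and Kyprianou \cite{EK}. Liu, Ren and Song \cite{LRS} used it to prove an $L\log L$ criterion for local branching. Chen, Ren and Song \cite{CRS} did the same for symmetric multitype superdiffusions with purely non-local branching. Both papers assume intrinsic ultracontractivity, which can fail even on a bounded planar domain \cite{DS}. Ren, Song and Yang \cite{RSY} treated symmetric Hunt motions with local and non-local branching, the displaced mass being spread by a fixed kernel. Their necessity result requires a uniformly ergodic spine and further boundedness conditions. Without uniform ergodicity, \emph{sufficient} conditions of $L\log L$ type are known. See Chen, Ren and Yang \cite{CRY} for local superprocesses with a spectral gap, and Bansaye, Berah and Cloez \cite{BBC} for particle systems.

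Necessity is more delicate. For Galton--Watson processes with countably many types and a positive recurrent mean matrix, Andr\'e and Duchamps \cite{AD} gave an exact criterion in terms of one excursion of the spine. They also gave an example in which the $L\log L$ condition is not necessary. A related phenomenon in random environments was studied by Tanny \cite{T}.

In this paper we prove an exact criterion of excursion type for non-local superprocesses on general state spaces (Theorem \ref{t:exact}). Our main result (Theorem \ref{t:main}) then identifies the weakest hypothesis on the linear part of the model under which the classical criterion is valid.

\subsection{Model: non-local superprocesses}

Let $E$ be a Lusin space and $\cM(E)$ the space of finite measures on $E$. We write $\nu(f)=\int f\,d\nu$, and $\nu_x$ for the restriction of $\nu$ to $E\setminus\{x\}$. All sets and functions are Borel. Let $(\xi,\Pi_x)$ be a Borel right process on $E$, possibly killed; functions vanish at the cemetery. Put $\vartheta(z)=e^{-z}-1+z$. The branching mechanism is
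\begin{equation}\label{psi}
\psi(x,f)=a(x)f(x)-\gamma f(x)+c(x)f(x)^2+\int\vartheta(\nu(f))\,H(x,d\nu).
\end{equation}
Here $a$ and $c\ge0$ are bounded functions, $\gamma(x,dy)$ is a bounded kernel with $\gamma(x,\{x\})=0$, and $H$ is a kernel from $E$ to $\cM(E)\setminus\{0\}$ such that
\begin{equation}\label{adm}
\sup_x\int\big(\nu(1)\wedge\nu(1)^2\big)H(x,d\nu)<\infty,\qquad
\eta(x,\cdot):=\gamma(x,\cdot)-\int\nu_x\,H(x,d\nu)\ge0 .
\end{equation}
This is the general mechanism of \cite[Chapter 2]{Li} with its terms regrouped. We call $(\xi,a,\gamma)$ the \emph{linear part}, and a pair $(c,H)$ as above \emph{admissible}. We call $H$ \emph{local} if each $H(x,\cdot)$ is carried by the multiples of $\delta_x$.

By \cite[Chapters 2 and 5]{Li} there is a right process $(X,\bP_\mu)$ in $\cM(E)$ such that $\bP_\mu e^{-X_t(f)}=e^{-\mu(V_tf)}$ for bounded $f\ge0$. Here $\bP_\mu$ also denotes expectation, and $V_tf$ is the unique locally bounded non-negative solution of
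\begin{equation}\label{V}
V_tf(x)=\Pi_xf(\xi_t)-\Pi_x\int_0^t\psi(\xi_s,V_{t-s}f)\,ds .
\end{equation}
Moreover $\bP_\mu X_t(f)=\mu(P_tf)$, where the mean semigroup $P_t$ solves \eqref{V} with $c=0$ and $H=0$. Thus $P_t$ depends only on the linear part, and $V_tf\le P_tf$. With $S_tf(x)=\Pi_x[e^{-\int_0^ta(\xi_s)ds}f(\xi_t)]$ we have
\begin{equation}\label{dyson}
P_t=S_t+\sum_{k\ge1}\int_{0<s_1<\dots<s_k<t}S_{s_1}\gamma S_{s_2-s_1}\cdots\gamma S_{t-s_k}\,ds_1\cdots ds_k .
\end{equation}

\begin{example}[the multitype superdiffusions of \cite{CRS}]\label{ex:crs}
Let $D\subset\R^d$ be a domain of finite Lebesgue measure, $E=D\times\{1,\dots,K\}$, and $m$ the product of Lebesgue and counting measure. Type $i$ moves as a diffusion killed on leaving $D$. Its generator is a symmetric uniformly elliptic operator in divergence form with bounded $C^{2,\alpha}$ coefficients. Let $b,n\ge0$ be bounded, let $\int_0^\infty uF(x,i;du)\le n(x,i)$, and let $(p_{ij}(x))$ be a stochastic matrix with zero diagonal. Put $\kappa_{x,i}=\sum_jp_{ij}(x)\delta_{(x,j)}$ and
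\[
a=b,\quad c=0,\quad \gamma((x,i),\cdot)=(bn)(x,i)\kappa_{x,i},\quad
H((x,i),\cdot)=b(x,i)\int_0^\infty\delta_{u\kappa_{x,i}}F(x,i;du).
\]
As in \cite{CRS}, the rates $(bn)(x,i)p_{ij}(x)$ are symmetric in $i,j$. They are also irreducible: the pairs $(i,j)$ whose rate is not a.e.\ zero form a connected graph on the types.
\end{example}

\section{Main result}

The following assumption concerns only the linear part and is in force throughout.

\begin{assumption}\label{ass}
There are $\lambda>0$, a bounded function $\phi>0$ and a measure $\varrho$ such that
\[
P_t\phi=e^{\lambda t}\phi,\qquad \varrho P_t=e^{\lambda t}\varrho,\qquad\varrho(\phi)=1 .
\]
The Markov semigroup $Q_tf=e^{-\lambda t}\phi^{-1}P_t(\phi f)$ is ergodic for its invariant probability $\pi=\phi\varrho$. That is, the only $f\in L^2(\pi)$ with $Q_tf=f$ for all $t$ are the constants.
\end{assumption}

No density, rate of convergence or uniformity is assumed. We say that the linear part is \emph{symmetric} if, for some $\sigma$-finite measure $m$, the process $\xi$ is $m$-symmetric, the measure $m(dx)\gamma(x,dy)$ is symmetric, and $\varrho=\phi m$.

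By the Markov property, $W_t=e^{-\lambda t}X_t(\phi)$ is a non-negative martingale. We take its right continuous version and denote its limit by $W_\infty$. Call $\mu\in\cM(E)$ \emph{regular} if $\mu\neq0$ and $\mu P_t\ll\varrho$ for some $t\ge0$. If some $P_t$ has a density with respect to $\varrho$, every non-zero $\mu$ is regular. The \emph{$L\log L$ condition} is
\begin{equation}\label{L}\tag{L}
\int_E\varrho(dx)\int\nu(\phi)\log\big(1+\nu(\phi)\big)H(x,d\nu)<\infty .
\end{equation}
When $\varrho(\gamma\phi)<\infty$, one may replace $\log(1+\cdot)$ by $\log^+$ here; see Lemma \ref{l:L}.

We next define the spine. Let $\widetilde H(x,\cdot)$ be the image of $H(x,\cdot)$ under the map that replaces $\nu$ by $\nu_x$ if $\nu(1)\le1$ and leaves $\nu$ unchanged otherwise. Mass sent to the zero measure is discarded. Put
\[
M(x,dy,d\nu)=\eta(x,dy)\delta_0(d\nu)+\nu(dy)\widetilde H(x,d\nu),\qquad
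\beta(x)=\int_{\nu(1)>1}\nu(\{x\})H(x,d\nu).
\]
The $y$-marginal of $M(x,\cdot)$ is $\gamma(x,dy)+\beta(x)\delta_x(dy)$. Its total mass $q=\gamma1+\beta$ is bounded.

Under $\widehat\Pi_x$, let $Y$ move as $\xi$ and undergo \emph{events} at rate $q(Y_s)$. At an event occurring at $x'$, a pair $(y,\nu)$ is drawn from $M(x',\cdot)/q(x')$ and the motion restarts from $y$. The $k$th event has a time $\sigma_k$, a departure point $Y_k^-$, a landing point $Y_k^+=Y_{\sigma_k}$ and a mark $\nu_k$. By Lemma \ref{l:FK},
\[
Z_t=e^{-\lambda t}\exp\Big(\int_0^t(\gamma1-a)(Y_s)ds\Big)\frac{\phi(Y_t)}{\phi(Y_0)}
\]
is a multiplicative functional of mean one. Let $\sP_x$, with expectation $\sE_x$, be the law with density $Z_t$ relative to $\widehat\Pi_x$ on the history up to each time $t$. It can be built by concatenating pieces of unit length. On the history up to a finite $\sigma_k$ the density is $Z_{\sigma_k}$, which depends on the landing point only through the factor $\phi(Y_k^+)$. Hence the following hold under $\sP_x$.
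\begin{description}
\item[\rm(S1)] $Y$ is conservative and right continuous, with semigroup $Q_t$. Bounded time intervals contain finitely many events. The marked process starts afresh from its current position at fixed times and at the times $\sigma_k$.
\item[\rm(S2)] Given the history before $\sigma_k$ and the mark $\nu_k\ne0$, the point $Y_k^+$ has law $\phi(y)\nu_k(dy)/\nu_k(\phi)$.
\item[\rm(S3)] For $f\ge0$,
\[
\sE_x\sum_kf(\sigma_k,Y_k^-,Y_k^+,\nu_k)=\int_0^\infty\!ds\int Q_s(x,dx')\int\frac{\phi(y)}{\phi(x')}f(s,x',y,\nu)M(x',dy,d\nu).
\]
\end{description}

Let $\Delta_k=\nu_k(\phi)$, and let $I_t=\sum_{\sigma_k\le t}\Delta_k$ be the $\phi$-mass that immigrates at the events up to time $t$. For $B\subset E$ put $\tau_B=\min\{n\in\{1,2,\dots\}:Y_n\in B\}$ and consider the condition
\begin{equation}\label{LB}\tag{L$_B$}
\sE_\pi\big[\log(1+I_{\tau_B});\,Y_0\in B\big]<\infty .
\end{equation}
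In particular, (L$_E$) says that $\sE_\pi\log(1+I_1)<\infty$.

\begin{thm}\label{t:exact}
Let $(c,H)$ be admissible. Either $W_t\to W_\infty$ in $L^1(\bP_\mu)$ for every regular $\mu$, or $W_\infty=0$ $\bP_\mu$-a.s.\ for every regular $\mu$. The first case occurs if and only if \eqref{LB} holds for some $B$ with $\pi(B)>0$. If $\pi(\{x\})>0$, it suffices to test $B=\{x\}$.
\end{thm}

In the first case we say that $W_\infty$ is \emph{non-degenerate}.

Two properties of the linear part decide whether this criterion reduces to \eqref{L}. By (S1), $Q_t$ is strongly continuous on $L^2(\pi)$. Let $\cA$ be its generator and $\|\cdot\|_2$ the norm of $L^2(\pi)$. The \emph{gap condition} is that, for some $C<\infty$,
\begin{equation}\label{G}\tag{G}
\|f-\pi(f)\|_2\le C\|\cA f\|_2\qquad\text{for all }f\in\mathrm{Dom}(\cA).
\end{equation}
This is the notion of spectral gap for non-reversible processes studied by Chatterjee \cite{Ch}; see also \cite{Xu}.

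Call an event a \emph{switch} if $Y_k^+\ne Y_k^-$. The other events do not affect the motion, so the law of $Y$ and its switches does not depend on $(c,H)$. Let $N_A$ be the number of switches in $[0,1]$ that land in $A$. The \emph{cluster condition} is that, for some $C<\infty$,
\begin{equation}\label{C}\tag{C}
\sE_\pi N_A\le C\,\sP_\pi(N_A\ge1)\qquad\text{for all }A\subset E.
\end{equation}

\begin{thm}\label{t:main}
Fix a linear part satisfying Assumption \ref{ass}. For every admissible $(c,H)$,
\begin{equation}\label{chain}
{\rm(L)}\ \Longrightarrow\ {\rm(L}_E{\rm)}\ \Longrightarrow\ W_\infty\text{ is non-degenerate}.
\end{equation}
\begin{description}
\item[\rm(i)] The second implication is an equivalence for all admissible $(c,H)$ if and only if \eqref{G} holds.
\item[\rm(ii)] The first implication is an equivalence for all admissible $(c,H)$ if and only if \eqref{C} holds. It is always an equivalence when $H$ is local.
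\end{description}
Consequently, the criterion ``$W_\infty$ is non-degenerate if and only if \eqref{L} holds'' is valid for all admissible $(c,H)$ exactly when both \eqref{G} and \eqref{C} hold.
\end{thm}

\begin{corollary}\label{c:sym}
Suppose the linear part is symmetric. The $L\log L$ criterion is valid for all admissible $(c,H)$ if and only if $\lambda$ is an isolated point of the spectrum of the generator of $P_t$ on $L^2(m)$.
\end{corollary}

\begin{corollary}\label{c:crs}
In Example \ref{ex:crs}, assume only that the principal eigenvalue $\lambda$ is positive, and let $\phi$ be the principal eigenfunction. For every non-zero $\mu\in\cM(E)$, we have $\bP_\mu(W_\infty>0)>0$ if and only if
\[
\sum_{i=1}^K\int_D\phi(x,i)b(x,i)\int_0^\infty u\kappa_{x,i}(\phi)\log^+\!\big(u\kappa_{x,i}(\phi)\big)F(x,i;du)\,dx<\infty .
\]
In that case $W_t\to W_\infty$ in $L^1(\bP_\mu)$.
\end{corollary}

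Corollary \ref{c:crs} is the main theorem of \cite{CRS} without its hypotheses of intrinsic ultracontractivity and boundedness of $\phi$.

Earlier proofs of necessity \cite{LRS,CRS} use a second moment estimate along the spine, which needs bounds that are uniform in the starting point. We use instead the Laplace transform of the total discounted immigration. Its monotonicity gives telescoping sums that converge with no mixing assumption.

In Section \ref{s:cond} we verify \eqref{G} and \eqref{C} in the main cases, and show that \eqref{C} can fail under intrinsic ultracontractivity. Section \ref{s:spine} expresses the mean of $W_\infty$ through the spine. Section \ref{s:proof} proves the results above.

\section{The gap and cluster conditions}\label{s:cond}

We call $P_t$ intrinsically ultracontractive if $Q_t(x,\cdot)\le C_t\pi$ for all $x$ and all $t>0$.

\begin{proposition}\label{p:G}
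Condition \eqref{G} holds if some $Q_t$ is compact on $L^2(\pi)$, and in particular under intrinsic ultracontractivity. It also holds if $\sup_x\|Q_t(x,\cdot)-\pi\|_{TV}\to0$. In the symmetric case it holds if and only if $\lambda$ is isolated in the spectrum of the generator of $P_t$ on $L^2(m)$.
\end{proposition}

\begin{proof}
If \eqref{G} fails, there are $f_k$ with $\pi(f_k)=0$, $\|f_k\|_2=1$ and $\|\cA f_k\|_2\to0$. Then $\|Q_tf_k-f_k\|_2\le t\|\cA f_k\|_2\to0$. If $Q_t$ is compact, a subsequence of $f_k$ converges to an invariant function of mean zero and norm one. This contradicts ergodicity. Under intrinsic ultracontractivity $Q_t$ is Hilbert--Schmidt, hence compact. Under uniform convergence, interpolation between $L^1$ and $L^\infty$ gives $\|Q_t-\pi\|_{2\to2}<1$ for large $t$, which again rules out such $f_k$.

In the symmetric case, $f\mapsto\phi f$ is a unitary map from $L^2(\pi)$ to $L^2(m)$ carrying $Q_t$ to $e^{-\lambda t}P_t$. So $\cA$ is self-adjoint, its kernel consists of the constants, and the last claim follows from the spectral theorem.
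\end{proof}

\begin{proposition}\label{p:C}
Condition \eqref{C} holds in each of the following cases:
{\rm(a)} $\gamma\phi\le C_0\phi$ for some constant $C_0$; {\rm(b)} $\varrho\gamma\le C_0\varrho$ for some constant $C_0$; {\rm(c)} the linear part is symmetric.
\end{proposition}

\begin{proof}
We may take $H=0$, so that every event is a switch.

(a) By (S3), $\sE_yN_E\le C_0$ for all $y$. Restarting at the first switch into $A$ gives $\sE_\pi N_A\le(1+C_0)\sP_\pi(N_A\ge1)$.

For the other two cases put $J(dx,dy)=\varrho(dx)\gamma(x,dy)\phi(y)$, so that $\sE_\pi N_A=J(E\times A)$. Given $\Gamma\subset E\times E$, let $w_s(x)$ be the $\sP_x$-probability that $(Y_k^-,Y_k^+)\in\Gamma$ for some $\sigma_k\le s$. Let $p(\Gamma)=\pi(w_1)$. Decomposing at the last such switch in $[0,1]$ and using (S3), we get
\begin{equation}\label{last}
p(\Gamma)=\int_0^1ds\int_\Gamma(1-w_s(y))\,J(dx,dy)\ge\int_\Gamma(1-w_1(y))\,J(dx,dy).
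\end{equation}

(b) We have $\int w_1(y)J(dx,dy)\le C_0\pi(w_1)$. So \eqref{last} gives $J(\Gamma)\le(1+C_0)p(\Gamma)$. Take $\Gamma=E\times A$.

(c) Take $\Gamma=(E\times A)\cup(A\times E)$. Both $\Gamma$ and $J$ are symmetric. Integrate the elementary inequality
\[
1\le(1-w_1(x))+(1-w_1(y))+w_1(x)w_1(y)
\]
over $\Gamma$. Since $\gamma$ has norm at most $\|\gamma1\|_\infty$ on $L^2(m)$, \eqref{last} yields
\[
J(\Gamma)\le2p(\Gamma)+\int\phi w_1\,\gamma(\phi w_1)\,dm\le2p(\Gamma)+\|\gamma1\|_\infty\pi(w_1^2)\le(2+\|\gamma1\|_\infty)p(\Gamma).
\]
Under $\sP_\pi$, on the event that there are exactly $k$ switches in $[0,1]$, the joint law of $Y_0$, the switches and $Y_1$ is
\[
e^{-\lambda}\phi(x_0)m(dx_0)S_{s_1}(x_0,dx_1)\gamma(x_1,dy_1)S_{s_2-s_1}(y_1,dx_2)\cdots\gamma(x_k,dy_k)S_{1-s_k}(y_k,dz)\phi(z)\,ds_1\cdots ds_k .
\]
As $S_t$ and $\gamma$ are $m$-symmetric, this law is invariant under time reversal, which exchanges departure and landing points. Hence $p(A\times E)=p(E\times A)$, and $p(\Gamma)\le2\sP_\pi(N_A\ge1)$. This proves \eqref{C} with $C=4+2\|\gamma1\|_\infty$.
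\end{proof}

In case (c) no bound on the switching rate $\gamma\phi/\phi$ is needed. This is what allows arbitrary domains in Corollary \ref{c:crs}.

\begin{proposition}\label{p:crs}
In Example \ref{ex:crs} with $\lambda>0$, Assumption \ref{ass}, \eqref{G} and \eqref{C} hold, and every non-zero $\mu$ is regular.
\end{proposition}

\begin{proof}
By Aronson's upper bound \cite{Ar}, the transition densities of the $K$ diffusions are at most $C_1p^0_t(x,y)$, where $p^0$ is the density of a Brownian motion on $\R^d$ with suitable variance. The kernel $\gamma$ does not change the spatial position. So \eqref{dyson} and the Chapman--Kolmogorov equation for $p^0$ show that $P_t$ has an $m$-density bounded by $C_1e^{C_1\|\gamma1\|_\infty t}p^0_t(x,y)$. Since $m(E)<\infty$, the self-adjoint operator $P_t$ is Hilbert--Schmidt. By irreducibility its top eigenvalue $e^{\lambda t}$ is simple and has a strictly positive normalized eigenfunction $\phi$; see \cite[Section 2]{CRS}. The density bound shows that $\phi=e^{-\lambda}P_1\phi$ is bounded and that all non-zero measures are regular for $\varrho=\phi m$. Simplicity of the eigenvalue gives ergodicity. Now apply Propositions \ref{p:G} and \ref{p:C}(c).
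\end{proof}

\begin{example}[intrinsic ultracontractivity does not imply \eqref{C}]
Let $E=\{o\}\cup\bigcup_{n\ge1}A_n$, where $A_n=\{(n,k):1\le k\le n\}$, and write $(n,0)=o$. The process $\xi$ does not move, and is killed at rate $n^2$ on $A_n$. Put $p_n=2^{-n}n^{-2n}$ and
\[
\gamma((n,k),\cdot)=\delta_{(n,k-1)},\quad\gamma(o,\cdot)=\sum_n2^{-n}\delta_{(n,n)},\quad a(n,k)=-1,\quad a(o)=\sum_np_n-1,
\]
where $k\ge1$. The bounded function $\phi(n,k)=n^{-2k}$, $\phi(o)=1$, solves the eigenvalue equation with $\lambda=1$. The spine jumps from $o$ to $(n,n)$ at rate $p_n$, and from $(n,k)$ to $(n,k-1)$ at rate $n^2$. Every jump is a switch. This chain is irreducible, with invariant probability $\pi(n,k)=\pi(o)p_n/n^2$. So Assumption \ref{ass} holds with $\varrho=\pi/\phi$.

Starting in $A_n$, the chain avoids $o$ up to time $t$ with probability at most $2^ne^{-n^2t/2}$, by Chernoff's bound. By invariance, $Q_s(o,y)\le\pi(y)/\pi(o)$ for all $s$. Therefore
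\[
\frac{Q_t(x,y)}{\pi(y)}\le\frac1{\pi(o)}\Big(1+\sup_n\frac{n^22^ne^{-n^2t/2}}{p_n}\Big)<\infty ,
\]
and $P_t$ is intrinsically ultracontractive. On the other hand,
\[
\sE_\pi N_{A_n}=n\pi(o)p_n,\qquad \sP_\pi(N_{A_n}\ge1)\le\pi(A_n)+\pi(o)p_n\le2\pi(o)p_n .
\]
Thus \eqref{C} fails. By Theorem \ref{t:main}, some admissible $H$ violates \eqref{L} and has a non-degenerate $W_\infty$.
\end{example}

\section{Spine representation}\label{s:spine}

Define
\[
\Sigma_t=\sum_{\sigma_k\le t}e^{-\lambda\sigma_k}\Delta_k,\qquad \Sigma=\lim_{t\to\infty}\Sigma_t,\qquad h(x)=\sP_x(\Sigma<\infty),\qquad g_r(x)=\sE_x\exp(-e^{-\lambda r}\Sigma).
\]
Then $g_r\uparrow h$ as $r\to\infty$. The next identity is in the spirit of \cite{LPP,BK}. We derive it directly from \eqref{V}, so no pathwise decomposition of $X$ is needed.

\begin{thm}\label{t:spine}
For every $\mu\in\cM(E)$ we have $\bP_\mu W_\infty=\mu(\phi h)$.
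\end{thm}

\begin{proof}
\emph{Step 1: a Feynman--Kac formula.} Put $\chi(z)=(1-e^{-z})/z$ and $\chi(0)=1$. Then $e^{-z}\le\chi(z)\le1$ for $z\ge0$, and $\prod_k\chi(z_k)=0$ whenever $z_k\ge0$ and $\sum_kz_k=\infty$. Since $0\le\vartheta'(z)\le z$, we have
\[
0\le\vartheta(\nu(f))-\vartheta(\nu_x(f))\le f(x)\|f\|_\infty\nu(1)^2
\]
for bounded $f\ge0$. Using this for $\nu(1)\le1$, we can rewrite \eqref{psi} as
\[
\psi(x,f)=\big(a(x)+\beta(x)+R(x,f)\big)f(x)-\int f(y)\chi(\nu(f))M(x,dy,d\nu),\qquad0\le R(x,f)\le C_1\|f\|_\infty .
\]
So $u(s,\cdot)=V_{t-s}f$ solves the linear equation of Lemma \ref{l:FK} with $\Phi(s,\nu)=\chi(\nu(V_{t-s}f))$ and $k(s,x)=\gamma1(x)-a(x)-R(x,V_{t-s}f)$. That lemma and the definition of $\sP_x$ give
\begin{equation}\label{FK}
V_tf(x)=e^{\lambda t}\phi(x)\,\sE_x\Big[\frac f\phi(Y_t)\,e^{-\int_0^tR(Y_s,V_{t-s}f)ds}\prod_{\sigma_k\le t}\chi\big(\nu_k(V_{t-\sigma_k}f)\big)\Big].
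\end{equation}

For $r\ge0$ let
\[
u_r(x)=-\log\bP_{\delta_x}\exp(-e^{-\lambda r}W_\infty)=\lim_{t\to\infty}V_t(e^{-\lambda(r+t)}\phi)(x),\qquad v_r=e^{\lambda r}u_r/\phi .
\]
Since $V_t\le P_t$, we have $0\le v_r\le1$. Bounded convergence gives $\bP_\mu\exp(-e^{-\lambda r}W_\infty)=e^{-\mu(u_r)}$. It follows that $\bP_\mu W_\infty=\lim_{r\to\infty}\mu(\phi v_r)$ and, by the Markov property, that $V_tu_{r+t}=u_r$. It remains to show that $v_r\to h$ pointwise.

\emph{Step 2: lower bound.} Take $f=e^{-\lambda(r+t)}\phi$ in \eqref{FK}. Then $V_{t-s}f\le e^{-\lambda(r+s)}\phi$. Using $\chi(z)\ge e^{-z}$ and letting $t\to\infty$, we get $v_r\ge\exp(-C_2e^{-\lambda r})g_r$. Hence $\liminf_rv_r\ge h$.

\emph{Step 3: upper bound.} Take $f=u_{r+t}$ in \eqref{FK}. For all $r,t\ge0$ and $x\in E$ this gives
\begin{equation}\label{vr}
v_r(x)=\sE_x[v_{r+t}(Y_t)\Lambda_t],\qquad \Lambda_t=e^{-\int_0^tR(Y_s,u_{r+s})ds}\prod_{\sigma_k\le t}\chi\big(\nu_k(u_{r+\sigma_k})\big).
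\end{equation}
Fix $r$ and $x$. List the event times and the positive integers together as $t_1<t_2<\cdots$, so that $t_j\le j$. Let $\mathcal G_j$ be the history up to and including $t_j$, and put $\Theta_j=v_{r+t_j}(Y_{t_j})$. By (S1) and \eqref{vr},
\[
\Theta_j\Lambda_{t_j}=\sE_x[v_{r+n}(Y_n)\Lambda_n\mid\mathcal G_j],\qquad n\ge j .
\]
So $\Theta_j\Lambda_{t_j}$ is a martingale with mean $v_r(x)$. As $\Lambda$ is positive and non-increasing, $\Theta_j$ is a bounded submartingale. Let $\Theta_\infty$ be its limit.

Let $\mathcal H_j$ record the same information as $\mathcal G_j$, except for the landing point at time $t_j$. Thus $\mathcal G_{j-1}\subset\mathcal H_j\subset\mathcal G_j$. Put $\overline\Theta_j=\sE_x[\Theta_j\mid\mathcal H_j]$. Dominated convergence for conditional expectations \cite[Theorem 5.5.9]{D} gives $\overline\Theta_j\to\Theta_\infty$ a.s. If $t_j=\sigma_k$, then (S2) gives
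\[
\nu_k(u_{r+\sigma_k})=e^{-\lambda r}e^{-\lambda\sigma_k}\Delta_k\,\overline\Theta_j .
\]
On $\{\Sigma=\infty,\ \Theta_\infty>0\}$ these numbers have an infinite sum, so $\Lambda_{t_j}\to0$. Hence $\Theta_j\Lambda_{t_j}\to0$ a.s.\ on $\{\Sigma=\infty\}$. Since $\Theta_j\Lambda_{t_j}\le1$, we conclude that $v_r(x)\le h(x)$.
\end{proof}

\section{$L\log L$ criterion}\label{s:proof}

We begin with a zero-one law and a reformulation of \eqref{L}.

\begin{proposition}\label{p:01}
Either $h=1$ $\pi$-a.e.\ or $h=0$ $\pi$-a.e. In the first case $W_t\to W_\infty$ in $L^1(\bP_\mu)$ for every regular $\mu$. In the second case $W_\infty=0$ $\bP_\mu$-a.s.\ for every regular $\mu$.
\end{proposition}

\begin{proof}
Since $\Sigma_t<\infty$, the Markov property gives $Q_th=h$. So $h$ equals a constant $h_0$ $\pi$-a.e. Under $\sP_\pi$, $h(Y_n)$ is the conditional probability of $\{\Sigma<\infty\}$ given the history up to time $n$. It converges to the indicator of this event, so $h_0\in\{0,1\}$. If $\mu P_t\ll\varrho$, Theorem \ref{t:spine} gives
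\[
\bP_\mu W_\infty=\mu(\phi Q_th)=e^{-\lambda t}(\mu P_t)(\phi h)=h_0\mu(\phi).
\]
When $h_0=1$, Scheff\'e's lemma gives $L^1$ convergence.
\end{proof}

\begin{lemma}\label{l:L}
Condition \eqref{L} holds if and only if $\sE_\pi\sum_{\sigma_k\le1}\log(1+\Delta_k)<\infty$. If $\varrho(\gamma\phi)<\infty$, in particular under \eqref{C}, then \eqref{L} is unchanged when $\log(1+\cdot)$ is replaced by $\log^+$.
\end{lemma}

\begin{proof}
By (S3), the expectation equals the integral in \eqref{L} with $\widetilde H$ in place of $H$. The derivative of $z\log(1+z)$ lies in $[0,2z]$. So passing from $\widetilde H$ to $H$ adds at most
\[
2\int\varrho(dx)\int_{\nu(1)\le1}\nu(\phi)\,\nu(\{x\})\phi(x)H(x,d\nu),
\]
which is finite by \eqref{adm}. This proves the first claim. The $\log^+$ integral for $\widetilde H$ is at most the one for $H$. The second claim now follows from $0\le\log(1+z)-\log^+z\le\log2$ and $\int\varrho(dx)\int\nu(\phi)\widetilde H(x,d\nu)\le\varrho(\gamma\phi)+\|\beta\|_\infty$. Finally, $\varrho(\gamma\phi)=\sE_\pi N_E$ is finite under \eqref{C}.
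\end{proof}

We will use the following consequence of the Markov property. If $\tau$ is a fixed time or a finite integer-valued stopping time, then
\begin{equation}\label{rec}
g_r(x)=\sE_x\big[\exp(-e^{-\lambda r}\Sigma_\tau)\,g_{r+\tau}(Y_\tau)\big].
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{t:exact}]
The dichotomy is Proposition \ref{p:01}. Let $\pi(B)>0$ and $\tau=\tau_B$. Let $\sP^B$ be the restriction of $\sP_\pi$ to $\{Y_0\in B\}$, with integral $\sE^B$. We apply the theorems of Poincar\'e and Kac to the stationary sequence $(Y_n)$. They show that, under $\sP^B$, $\tau$ is finite, $Y_\tau$ has the same distribution as $Y_0$, and $\sE^B\tau\le1$.

Suppose \eqref{LB} holds. Let $I^{(i)}$ be the increment of $I$ between the $(i-1)$th and the $i$th return of $(Y_n)$ to $B$. Under $\sP^B$ these increments are identically distributed. By the Borel--Cantelli lemma, $i^{-1}\log(1+I^{(i)})\to0$. Hence $\Sigma\le\sum_ie^{-\lambda(i-1)}I^{(i)}<\infty$. So $h=1$ a.e.\ on $B$, and $W_\infty$ is non-degenerate.

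Conversely, suppose $h=1$ a.e. Then $g_0>0$ a.e. Let $B$ be any set with $\pi(B)>0$ and $\varepsilon:=\inf_Bg_0>0$. Such sets exist, and every singleton of positive mass is one. By \eqref{rec} and the monotonicity of $g_r$ in $r$,
\[
\sE^B\big[g_{n+\tau}(Y_\tau)-g_n(Y_\tau)\big]=\sE^B\Big[g_{n+\tau}(Y_\tau)\big(1-\exp(-e^{-\lambda n}\Sigma_\tau)\big)\Big]\ge\frac\varepsilon2\,\sP^B(\Sigma_\tau>e^{\lambda n}).
\]
Since $0\le g_r\le1$, telescoping gives $\sum_{n\ge0}(g_{n+\tau}-g_n)\le\tau$. Thus $\sum_n\sP^B(\Sigma_\tau>e^{\lambda n})\le2/\varepsilon$, and $\sE^B\log(1+\Sigma_\tau)<\infty$. As $I_\tau\le e^{\lambda\tau}\Sigma_\tau$, condition \eqref{LB} follows.
\end{proof}

The next three lemmas concern \eqref{G}.

\begin{lemma}\label{l:G}
If \eqref{G} holds and $W_\infty$ is non-degenerate, then {\rm(L$_E$)} holds.
\end{lemma}

\begin{proof}
Put $\delta_n=\pi(g_{n+1})-\pi(g_n)\ge0$, so that $\sum_n\delta_n\le1$. Let $0\le t\le1$. By \eqref{rec} and monotonicity, $Q_tg_{n+t}$ dominates both $g_n$ and $Q_tg_n$. Each of the two differences has integral $\pi(g_{n+t})-\pi(g_n)\le\delta_n$. Since $|Q_tg_n-g_n|\le1$, we obtain
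\[
\|Q_tg_n-g_n\|_2^2\le\pi(|Q_tg_n-g_n|)\le2\delta_n .
\]
The function $\bar g_n=\int_0^1Q_tg_n\,dt$ lies in $\mathrm{Dom}(\cA)$, has the same mean as $g_n$, and satisfies $\cA\bar g_n=Q_1g_n-g_n$. By \eqref{G},
\[
\|g_n-\pi(g_n)\|_2\le\|g_n-\bar g_n\|_2+C\|\cA\bar g_n\|_2\le(1+C)\sqrt{2\delta_n}.
\]
Non-degeneracy means that $\pi(g_n)\to1$. Chebyshev's inequality therefore gives $\sum_n\pi(g_n<1/2)<\infty$. By \eqref{rec} with $\tau=1$,
\[
\delta_n=\sE_\pi\Big[g_{n+1}(Y_1)\big(1-\exp(-e^{-\lambda n}\Sigma_1)\big)\Big]\ge\frac14\Big(\sP_\pi(\Sigma_1>e^{\lambda n})-\pi(g_{n+1}<1/2)\Big).
\]
So $\sum_n\sP_\pi(\Sigma_1>e^{\lambda n})<\infty$. Since $I_1\le e^\lambda\Sigma_1$, this proves (L$_E$).
\end{proof}

Let $U=\int_0^\infty e^{-s}Q_s\,ds=(1-\cA)^{-1}$. The measure $\rho(dx,dy)=\pi(dx)U(x,dy)$ has both marginals equal to $\pi$. Put $\partial(A)=\int|1_A(x)-1_A(y)|\,\rho(dx,dy)$. The first half of the next proof is the usual argument for Cheeger's inequality \cite{LS}. The second half is a standard device for asymptotically invariant sets, cf.\ \cite{JS}.

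\begin{lemma}\label{l:cheeger}
If \eqref{G} fails, then for every $\varepsilon>0$ there is a set $A$ with $0<\pi(A)\le\varepsilon$ and $\partial(A)\le\varepsilon\pi(A)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $f$ with $\pi(f)=0$, $\|f\|_2=1$ and $2\|\cA f\|_2\le\delta^2$. Since $f-Uf=-U\cA f$,
\[
\int(f(x)-f(y))^2d\rho=2\pi\big(f(f-Uf)\big)\le\delta^2 .
\]
Let $z$ be a median of $f$. One of the functions $(f-z)^+$ and $(f-z)^-$, call it $\varphi$, has $\|\varphi\|_2^2\ge1/2$. Also $\pi(\varphi>0)\le1/2$. By the Cauchy--Schwarz inequality,
\[
\int_0^\infty\partial(\{\varphi^2>s\})\,ds=\int|\varphi(x)^2-\varphi(y)^2|\,d\rho\le2\delta\|\varphi\|_2\le3\delta\int_0^\infty\pi(\varphi^2>s)\,ds .
\]
Choosing suitable level sets, we find $B_k$ with $0<\pi(B_k)\le1/2$ and $\partial(B_k)/\pi(B_k)\to0$. If $\liminf_k\pi(B_k)=0$, we are done.

Otherwise, along a subsequence, $\pi(B_k)\to\alpha\in(0,1/2]$ and $1_{B_k}$ has a weak limit in $L^2(\pi)$. Since $\|U1_{B_k}-1_{B_k}\|_2^2\le\partial(B_k)\to0$, the limit is fixed by $U$. By ergodicity it is the constant $\alpha$. Thus $\pi(B\cap B_k)\to\alpha\pi(B)$ for every $B$. Fix $l$ with $2\alpha^l\le\varepsilon$. Choose $k_1<\dots<k_l$ successively, so large that $A=\bigcap_iB_{k_i}$ satisfies $\alpha^l/2\le\pi(A)\le2\alpha^l$ and $\sum_i\partial(B_{k_i})\le\varepsilon\alpha^l/2$. Since $\partial(A)\le\sum_i\partial(B_{k_i})$, this set has the required properties.
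\end{proof}

\begin{lemma}\label{l:noG}
If \eqref{G} fails, there is an admissible pair $(0,H)$ with $H$ local such that $W_\infty$ is non-degenerate and {\rm(L$_E$)} fails.
\end{lemma}

\begin{proof}
Take $A_i$ from Lemma \ref{l:cheeger} with $\varepsilon=4^{-i}$, $i\ge1$. After removing a $\pi$-null set, we may assume that each point lies in finitely many $A_i$. Put $n_i=2^i/\pi(A_i)$ and $\ell=\max_in_i1_{A_i}$. Then $\ell$ is finite and $\pi(\ell)=\infty$. Define
\[
u(x)=2\|\phi\|_\infty e^{\ell(x)}/\phi(x)>1,\qquad H(x,\cdot)=u(x)^{-1}\delta_{u(x)\delta_x}.
\]
This kernel is admissible, with $\widetilde H=H$ and $\beta=1$. The switches have mark zero. The other events occur at the points $T_1<T_2<\cdots$ of a unit rate Poisson process independent of $Y$, and have sizes $2\|\phi\|_\infty e^{\ell(Y_{T_k})}$. Keeping only the first of them, we get
\[
\sE_\pi\log(1+I_1)\ge(1-e^{-1})\,\pi\big(\log(1+2\|\phi\|_\infty e^{\ell})\big)=\infty .
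\]

Under $\sP_\pi$, $(Y_{T_k})$ is a stationary chain with kernel $U$. Considering its first entrance into $A_i$,
\[
\sP_\pi(Y_{T_k}\in A_i\text{ for some }k\le in_i)\le\pi(A_i)+in_i\partial(A_i)\le4^{-i}+i2^{-i}.
\]
By the Borel--Cantelli lemma, almost surely, for all large $i$ the relation $Y_{T_k}\in A_i$ implies $n_i<k/i$. Hence $\ell(Y_{T_k})/k\to0$. Since $T_k/k\to1$, we get $\Sigma<\infty$ a.s. So $W_\infty$ is non-degenerate by Proposition \ref{p:01}.
\end{proof}

We turn to \eqref{C}.

\begin{lemma}\label{l:C}
If \eqref{C} holds, or if $H$ is local, then {\rm(L$_E$)} implies \eqref{L}.
\end{lemma}

\begin{proof}
Fix $z>0$ and call an event \emph{big} if $\Delta_k>z$. Let $w(x)$ be the $\sP_x$-probability of a big event in $[0,1]$. Put $p=\pi(w)$ and $A=\{w>1/2\}$. Then $p\le\sP_\pi(I_1>z)$ and $\pi(A)\le2p$. We count the big events in $[0,1]$ under $\sP_\pi$ in three groups.

First, a big event landing outside $A$ is the last big event in $[0,1]$ with conditional probability at least $1/2$. So the mean number of these events is at most $2p$.

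Second, by (S3), the mean number of events that land in $A$ and are not switches is $\pi(\beta1_A)\le2\|\beta\|_\infty p$.

Third, consider the switches landing in $A$. If $H$ is local, none of them is big. In general, the first of them is followed within unit time by a big event with conditional probability at least $1/2$. The probability of a big event in $[0,2]$ is at most $2p$. So $\sP_\pi(N_A\ge1)\le4p$, and \eqref{C} gives $\sE_\pi N_A\le4Cp$.

Altogether $\sE_\pi\#\{k:\sigma_k\le1,\ \Delta_k>z\}\le C'\sP_\pi(I_1>z)$, with $C'$ independent of $z$. Integrating against $dz/(1+z)$ gives
\[
\sE_\pi\sum_{\sigma_k\le1}\log(1+\Delta_k)\le C'\,\sE_\pi\log(1+I_1).
\]
Now apply Lemma \ref{l:L}.
\end{proof}

\begin{lemma}\label{l:noC}
If \eqref{C} fails, there is an admissible pair $(0,H)$ for which {\rm(L$_E$)} holds and \eqref{L} fails.
\end{lemma}

\begin{proof}
We first find sets $A_i$, $i\ge1$, such that $p_i=\sP_\pi(N_{A_i}\ge1)$ and $m_i=\sE_\pi N_{A_i}/p_i$ satisfy
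\begin{equation}\label{sets}
0<p_i\le4^{-i},\qquad4^i\le m_i<\infty .
\end{equation}
If $\sE_\pi N_E<\infty$, this follows from the failure of \eqref{C}, because $p_i\le\sE_\pi N_E/m_i$. Suppose $\sE_\pi N_E=\infty$. The sets
\[
E_k=\{y:\sP_y(\text{no switch in }[0,1/k])\ge1/2\}
\]
increase to $E$. At most $k+1$ switches in $[0,1]$ are followed by a switch-free interval of length $1/k$. Hence $\sE_\pi N_{E_k}\le2(k+1)$. Since $N_E<\infty$ a.s., we have $\sP_\pi(N_{E\setminus E_k}\ge1)\to0$. So $A_i=E_l\setminus E_k$ satisfies \eqref{sets} if we take first $k$ and then $l$ large.

As $\sum_ip_i<\infty$, almost surely no switch in $[0,1]$ lands in $\limsup_iA_i$. We remove this set from every $A_i$. Define $\theta_i>0$ by
\[
p_i\log(1+\theta_im_i)=2^{-i}.
\]
Put $\theta=\sum_i\theta_i1_{A_i}$, $u=\theta/\phi$ and
\[
H(x,\cdot)=\int_{\{\theta>0\}}u(y)^{-1}\delta_{u(y)\delta_y}\,\gamma(x,dy).
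\]
This kernel is admissible. Every event is a switch, and $\Delta_k=\theta(Y_k^+)$. Thus $I_1=\sum_i\theta_iN_{A_i}$. By the subadditivity of $\log(1+\cdot)$ and Jensen's inequality conditionally on $\{N_{A_i}\ge1\}$,
\[
\sE_\pi\log(1+I_1)\le\sum_ip_i\log(1+\theta_im_i)=1 .
\]
On the other hand, $s\mapsto s\log(1+z/s)$ is increasing for each $z>0$. So \eqref{sets} gives, for every $i$,
\begin{align*}
\sE_\pi\sum_{\sigma_k\le1}\log(1+\Delta_k)&\ge p_im_i\log(1+\theta_i)\ge p_i4^i\log(1+4^{-i}\theta_im_i)\\
&\ge p_i4^i\big(\log(1+\theta_im_i)-i\log4\big)\ge2^i-i\log4 .
\end{align*}
By Lemma \ref{l:L}, \eqref{L} fails.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Since $\log(1+I_1)\le\sum_{\sigma_k\le1}\log(1+\Delta_k)$, the first implication in \eqref{chain} follows from Lemma \ref{l:L}. The second is Theorem \ref{t:exact} with $B=E$. Part (i) is Lemmas \ref{l:G} and \ref{l:noG}. Part (ii) is Lemmas \ref{l:C} and \ref{l:noC}. Finally, the two ends of \eqref{chain} are equivalent exactly when both implications can be reversed.
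\end{proof}

\begin{proof}[\bf Proof of Corollaries \ref{c:sym} and \ref{c:crs}]
Corollary \ref{c:sym} follows from Theorem \ref{t:main} and Propositions \ref{p:G} and \ref{p:C}(c). In Corollary \ref{c:crs}, the displayed integral is the $\log^+$ form of \eqref{L} with $\varrho=\phi m$. The claim follows from Proposition \ref{p:crs}, Lemma \ref{l:L} and Theorems \ref{t:exact} and \ref{t:main}.
\end{proof}

\section{Appendix: Feynman--Kac formula with marks}

We used the following standard formula, a version of \cite[Lemma 6.1]{CRS} for marked events of bounded rate.

\begin{lemma}\label{l:FK}
Fix $t>0$. Let $f$ be bounded on $E$, let $k$ be bounded on $[0,t]\times E$, and let $\Phi:[0,t]\times\cM(E)\to[0,1]$. Put $\mathcal Ku(r,x)=\int\Phi(r,\nu)u(r,y)M(x,dy,d\nu)$. Then
\[
u(r,x)=\widehat\Pi_x\Big[e^{\int_0^{t-r}k(r+s,Y_s)ds}\prod_{\sigma_j\le t-r}\Phi(r+\sigma_j,\nu_j)\,f(Y_{t-r})\Big]
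\]
is the unique bounded solution on $[0,t]\times E$ of
\[
u(r,x)=\Pi_xf(\xi_{t-r})+\Pi_x\int_0^{t-r}\big[(k-q)u+\mathcal Ku\big](r+s,\xi_s)\,ds .
\]
\end{lemma}

\begin{proof}
The function $u$ is clearly bounded. Write $A_{s,s'}=\int_s^{s'}(k-q)(r+l,\xi_l)\,dl$. Conditioning on the first event gives
\[
u(r,x)=\Pi_x\Big[e^{A_{0,t-r}}f(\xi_{t-r})+\int_0^{t-r}e^{A_{0,s}}\mathcal Ku(r+s,\xi_s)\,ds\Big].
\]
In both terms substitute $e^{A_{0,s}}=1+\int_0^s(k-q)(r+l,\xi_l)e^{A_{l,s}}dl$. By Fubini's theorem and the Markov property at time $l$, the two integrals in $l$ add up to $\Pi_x\int_0^{t-r}[(k-q)u](r+l,\xi_l)\,dl$. This is the stated equation. Uniqueness follows from Gronwall's lemma, since $k$, $q$ and $\mathcal K$ are bounded.
\end{proof}

\end{document}
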